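\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={17cm,24.5cm},centering]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erf}{erf}
\def\mO{\mathcal O}
\def\mU{\mathcal U}
\def\mM{\mathcal M}
\def\mN{\mathcal N}
\def\mF{\mathcal F}
\def\mR{\mathcal R}
\def\mD{\mathcal D}

\begin{document}
\title{Microcanonical and eigenstate approximations\\ of reduced density matrices in quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo argued that the reduced density matrix $\rho_A$ of a geometric state can be replaced by a microcanonical ensemble state $\rho_{A,m}$ of its entanglement spectrum, if the central charge $c$ is large and the probes lie in a small region far from the boundary of $A$. We show that none of these conditions is needed when the UV cut-off $\epsilon$ is removed. In any theory with type III$_1$ local factors and the split property, and for any faithful normal state, typical microcanonical states approach $\rho_A$ in trace distance on every subregion that does not touch the boundary. For generic states the same holds for single eigenstates of $\rho_A$. For one interval in the vacuum of a 2D CFT we locate the transition to distinguishability and compute its universal profile. For a ball of radius $R$ in the vacuum of a CFT in any dimension, we prove that the Holevo information of the eigenstates on any smaller ball is $O(1/\log(R/\epsilon))$. It therefore has no transition at the Ryu--Takayanagi critical point in the continuum limit.
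\end{abstract}

\section{Introduction}

In a holographic theory, the states with a classical bulk dual are called geometric states. The Ryu--Takayanagi formula \cite{RT} gives the entanglement entropy $S(\rho_A)$ of a region $A$ in such a state, and its extension to R\'enyi entropies \cite{Dong} gives access to the whole spectrum of $\rho_A$. Write
\begin{equation}
\rho_A=\sum_i\lambda_i|\lambda_i\rangle\langle\lambda_i|,\qquad \lambda_i=e^{-S^\infty-t_i},
\end{equation}
where $e^{-S^\infty}$ is the largest eigenvalue. The microcanonical ensemble state $\rho_{A,m}(t)$ is the uniform mixture of the eigenstates with $t_i\simeq t$. Guo \cite{Guo} argued that at
\begin{equation}
t_0=S(\rho_A)-S^\infty
\end{equation}
it reproduces the correlation functions of $\rho_A$ at large $c$, for probes in a small region far from $\partial A$. The argument uses a saddle point approximation, together with assumed expansions of the R\'enyi entropy and of the replica correlators.

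The states $\rho_{A,m}$ were later identified \cite{Guo2,Guo3} with the fixed-area states of \cite{DHM,AR}. Earlier, Khemani, Chandran, Kim and Sondhi \cite{KCKS} had proposed that a single eigenstate can represent $\rho_A$, on the basis of the eigenstate thermalization hypothesis and a free fermion example. The known theorems on equivalence of ensembles for lattice systems \cite{MAMW,BC} do not settle either proposal. They need a local Hamiltonian, and $-\log\rho_A$ is in general non-local.

Two further questions were left open in \cite{Guo}. Take $A=[-R,R]$ and $A_3=[-T,T]$ in the vacuum of a 2D CFT. At which $T$ does $\rho_{A,m}$ become distinguishable from $\rho_A$ on $A_3$? And does the Holevo information $\chi(\rho_{A_3})$ of the eigenstates become of order $c$ beyond the Ryu--Takayanagi critical point $T_0=(3-2\sqrt2)R$, as expected there?

In this paper we study these problems in the continuum limit $\epsilon\to0$, at arbitrary $c$. We use the trace distance, which controls all bounded probes in a region at once. Our results are as follows.

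In section 2 we answer the first question. The distance on $A_3$ tends to zero for every fixed $T<R$. The transition takes place on the scale
\begin{equation}
R-T\sim R\,(\epsilon/R)^f,\qquad 0<f<1,
\end{equation}
where the distance tends to an explicit function of $f$ alone (Theorem \ref{t1}).

In section 3 we prove the microcanonical approximation for arbitrary regions and arbitrary faithful normal states, for typical $t$ and on every subregion at a non-zero distance from $\partial A$ (Theorem \ref{t2}). Holography, conformal symmetry and the form of the R\'enyi entropy play no role. The value of $t$ can be chosen within about two standard deviations of $t_0$.

In section 4 we pass to single eigenstates. They approximate $\rho_A$ whenever the modular flow is ergodic (Theorem \ref{t3}). For concentric balls in a CFT vacuum we obtain
\begin{equation}
\chi(\rho_{A_3})\le \frac{C}{\log(R/\epsilon)}\qquad\text{for every fixed }T<R,
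\end{equation}
with $C$ given by the thermal partition function (Theorem \ref{t4}). So the answer to the second question is negative in the continuum limit. For 2D CFTs with a sparse spectrum and $T<e^{-\pi}R$, the constant is independent of $c$.

\section{Microcanonical ensemble state of a single interval}

\subsection{Definitions}

With a cut-off the spectrum is discrete, so we use a window of fixed width $\delta>0$, as small as we like. Let $\hat t=-\log\rho_A-S^\infty$, and let $P_t$ be the projection onto $t\le\hat t<t+\delta$. Define
\begin{equation}
\rho_{A,m}(t)=\frac{P_t}{\tr P_t}=\frac{\rho_A\,g(\hat t-t)}{p(t)},\qquad
g(v)=\frac{e^v\,1_{[0,\delta)}(v)}{e^\delta-1},
\end{equation}
where
\begin{equation}\label{pt}
p(t)=\sum_i\lambda_i\,g(t_i-t)=\frac{e^{-S^\infty-t}}{e^\delta-1}\tr P_t .
\end{equation}
Since $\int g=1$, $p$ is a probability density and $\rho_A=\int dt\,p(t)\rho_{A,m}(t)$. The mean of $\hat t$ in $\rho_A$ is $t_0$.

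Let $\mU(B)$ be the von Neumann algebra of observables of a region $B$. The trace distance of two states on $B$ is
\begin{equation}
d_B(\rho,\sigma)=\tfrac12\sup\{|\tr(\rho-\sigma)\mO|:\ \mO\in\mU(B),\ \|\mO\|\le1\}.
\end{equation}

\subsection{Example: one interval in the vacuum of a 2D CFT}

Consider a unitary CFT with a unique vacuum, a discrete spectrum and finite torus and annulus partition functions. As in \cite{Guo}, we use the regularization of \cite{CT}. Small discs around $\pm R$ are removed, and a conformal boundary condition $a$ is imposed on them. The coordinate $u=\log\frac{R+x}{R-x}$ maps $A$ and $A_3$ to concentric segments of lengths
\begin{equation}
W=2\log\frac{2R}{\epsilon},\qquad \ell=2\log\frac{R+T}{R-T}.
\end{equation}
Then $\rho_A\propto e^{-K}$, where $K/2\pi$ is the Hamiltonian of the strip of width $W$. Put $\kappa=c/12$ and $b=\kappa W$.

We will compare strips of different widths around the same segment $A_3$. Let $K_y$ be the operator $K$ for the strip of width $\ell+2y$. For $\mO\in\mU(A_3)$ and $\mathrm{Re}\,n>0$ define
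\begin{equation}
G_\mO(n,y)=e^{-\kappa(\ell+2y)/n}\tr(e^{-nK_y}\mO).
\end{equation}
In this section we assume the usual sewing and reflection rules of the CFT path integral. For real $n$ the trace is an amplitude on a cylinder of circumference $2\pi n$. Cutting it along the circles at the two ends of $A_3$ gives
\begin{equation}\label{closed}
G_\mO(n,y)=\langle a|e^{-yD/n}\,\hat\mO_n\,e^{-yD/n}|a\rangle,\qquad \|\hat\mO_n\|\le\|\mO\| .
\end{equation}
Here $D=L_0+\bar L_0$, and $\hat\mO_n$ does not depend on $y$. The norm bound is derived in Appendix \ref{appA}.

For the identity, $G_1(n,y)=\langle a|e^{-(\ell+2y)D/n}|a\rangle$ also for complex $n$. This tends exponentially to $|\langle0|a\rangle|^2>0$ as the width grows. Hence $K$ has mean $b+o(1)$ and variance $2b+o(1)$, as in the distribution of \cite{CL}. The lowest eigenvalue of $K$ is $O(1/W)$, so $t_0=b+o(1)$.

\subsection{Transition from indistinguishability to distinguishability}

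\begin{theorem}\label{t1}
Let $\epsilon\to0$ with $\ell/W\to f\in[0,1]$, and let $t=t_0+o(\sqrt b)$. Then $d_{A_3}(\rho_{A,m}(t),\rho_A)\to\mD(f)$, where $\mD(0)=0$, $\mD(1)=1$, and otherwise
\begin{equation}\label{Df}
\mD(f)=\erf\sqrt{\frac{1}{2f}\log\frac1{1-f}}\;-\;\erf\sqrt{\frac{1-f}{2f}\log\frac1{1-f}} .
\end{equation}
\end{theorem}

The function $\mD$ is continuous on $[0,1]$. It is the total variation distance between centred Gaussians of variances $1$ and $1-f$. The same distance describes independent classical variables conditioned on their sum \cite{DF}. Every fixed $T<R$ corresponds to $f=0$.

For the proof, suppose $f<1$ and fix $f'\in(f,1)$. The physical strip has margin $y_1=(W-\ell)/2$. We compare it with the strip of width $f'W$, which has margin $y_0=(f'W-\ell)/2$. The following estimates are proved in Appendix \ref{appA}.

\begin{lemma}\label{l1}
Fix $L,s_1>0$. As $W\to\infty$, the following hold uniformly for $\mO\in\mU(A_3)$ with $\|\mO\|\le1$.

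(a) $G_\mO(1+is,y_1)-G_\mO(1+is,y_0)\to0$, uniformly for $|s|\le L/\sqrt b$.

(b) $|G_\mO(1+is,y_1)|\le C e^{f'bs^2/(1+s^2)}$ for $|s|\le s_1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t1}]
\emph{Reduction to the shorter strip.} Let $\rho'\propto e^{-K_{y_0}}$ and $X=(K_{y_0}-f'b)/\sqrt{2b}$. By the definition of $G$,
\begin{equation}\label{phi}
\phi_\mO(s):=\tr\big(\rho_Ae^{-is(K-b)}\mO\big)=e^{-bs^2/(1+is)}\,\frac{G_\mO(1+is,y_1)}{G_1(1,y_1)} .
\end{equation}
The same formula holds for $\rho'$ with $b\to f'b$ and $y_1\to y_0$. With $\mO=1$ it shows that the law of $X$ in $\rho'$ tends to a centred Gaussian of variance $f'$. Lemma \ref{l1}(a) gives, for bounded $\sigma$,
\begin{equation}
\phi_\mO(\sigma/\sqrt{2b})=e^{-(1-f')\sigma^2/2}\tr(\rho'e^{-i\sigma X}\mO)+o(1).
\end{equation}
Lemma \ref{l1}(b) gives $|\phi_\mO(s)|\le C\exp[-(1-f')bs^2/(1+s_1^2)]$ for $|s|\le s_1$.

Write $\hat t-t=K-E$, so that $E=b+o(\sqrt b)$. Let $h(v)=\int\frac{ds}{2\pi}\hat h(s)e^{-isv}$ be integrable, with $\hat h$ of compact support. Substituting $s=\sigma/\sqrt{2b}$ and using dominated convergence, we find, uniformly in $\mO$,
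\begin{equation}\label{llt}
\sqrt{4\pi b}\,\tr\big(\rho_Ah(K-E)\mO\big)=\Big(\int h\Big)\tr\big(\rho'r(X)\mO\big)+o(1),
\qquad r(x)=\frac{e^{-x^2/2(1-f')}}{\sqrt{1-f'}} .
\end{equation}
Note that $\tr\rho'r(X)\to1$.

Since $g$ has bounded variation, there are such functions with $h_-\le g\le h_+$ and $\int(h_+-h_-)$ arbitrarily small \cite{Vaaler}. The trace norm of $\rho_A(h_+-g)(K-E)$ is at most $\tr\rho_A(h_+-h_-)(K-E)$, which is controlled by (\ref{llt}) with $\mO=1$. So (\ref{llt}) also holds for $h=g$. Normalizing, and using Lemma \ref{l1}(a) at $s=0$, we obtain
\begin{equation}\label{red}
\tr\big[(\rho_{A,m}-\rho_A)\mO\big]=\tr\big[\rho'(r(X)-1)\mO\big]+o(1).
\end{equation}

\emph{Upper bound.} By (\ref{red}), $d_{A_3}\le\frac12\tr\rho'|r(X)-1|+o(1)$. The weight $r$ turns a Gaussian of variance $f'$ into one of variance $f'(1-f')$. Hence the right side tends to $\mD(f')$. Now let $f'\downarrow f$.

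\emph{Lower bound.} Let $f>0$. We measure the energy in $A_3$,
\begin{equation}
K_\psi=2\pi\int du\,\psi(u)T_{00}(u).
\end{equation}
Here $\psi$ is smooth, supported inside $A_3$, and equal to $1$ except for a fixed profile at each end. Since $y_0$ grows linearly with $W$, the stress tensor correlators on $A_3$ are those of the infinite cylinder up to exponentially small terms. There $2\pi\langle T_{00}\rangle=\kappa/n^2$, and the connected two-point function decays exponentially. Differentiating in $n$ shows that the covariance of $K_\psi$ with $K_{y_0}$ is $2\kappa\ell+O(1)$. The variance of $K_\psi$ differs from this only by $O(1)$ terms from the two ends. Thus $\tilde X=(K_\psi-\tr\rho'K_\psi)/\sqrt{2b}$ satisfies
\begin{equation}
\|(X-\tilde X)\rho'^{1/2}\|_2^2\to f'-2f+f=f'-f .
\end{equation}
Because $X$ commutes with $\rho'$, Duhamel's formula gives
\begin{equation}
\|(e^{i\sigma\tilde X}-e^{i\sigma X})\rho'^{1/2}\|_2\le|\sigma|\,\|(X-\tilde X)\rho'^{1/2}\|_2 .
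\end{equation}
Take $\mO=\varphi(\tilde X)$ in (\ref{red}), with $\varphi$ smooth, of compact support and $|\varphi|\le1$. Fourier transformation and the Cauchy--Schwarz inequality give
\begin{equation}
\liminf 2d_{A_3}\ge \mathbb E[(r-1)\varphi]-C_\varphi\|r-1\|_\infty\sqrt{f'-f},
\end{equation}
where $\mathbb E$ is the Gaussian average with variance $f'$. Let $f'\downarrow f$, and then take the supremum over $\varphi$. The result is $2\mD(f)$.

The case $f=1$ follows because $d_{A_3}$ increases with $T$ and $\mD(f)\to1$ as $f\to1$.
\end{proof}

\section{Microcanonical ensemble state for arbitrary states}

\subsection{The regularized density matrix}

For a general state there is no strip picture, and we use the local algebras instead. Let $A$ be a bounded region, not necessarily connected. Let $A_\epsilon$ consist of its points at distance greater than $\epsilon$ from $\partial A$. We write $B\Subset A$ if $B\subset A_\epsilon$ for some $\epsilon>0$. We assume two standard properties of local algebras \cite{Haag,DL}.
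\begin{itemize}
\item[(A1)] $\mM=\mU(A)$ is a type III$_1$ factor with separable predual, generated by the algebras $\mU(A_\epsilon)$.
\item[(A2)] (Split property.) For $\epsilon>\epsilon'$ there is a type I factor between $\mU(A_\epsilon)$ and $\mU(A_{\epsilon'})$.
\end{itemize}
Let $\omega$ be any faithful normal state on $\mM$. For states of bounded energy, faithfulness is the Reeh--Schlieder theorem.

A regularization is any choice of type I factors
\begin{equation}\label{reg}
\mU(A_\epsilon)\subset\mN_\epsilon\subset\mM .
\end{equation}
A type I factor is the algebra of all bounded operators on a Hilbert space. So $\omega$ has an ordinary density matrix on $\mN_\epsilon$, and this is our $\rho_A$. The definitions of section 2.1 apply to it. The results below hold for every regularization (\ref{reg}).

Represent $\omega$ by a cyclic and separating vector $\Psi\in\mathcal H$. For a subalgebra $\mN\subset\mM$, let $\Delta_\mN$ be its modular operator on $\overline{\mN\Psi}$. For $z>0$ let $\mR_\mN(z)=(\Delta_\mN+z)^{-1}$, extended by zero on the orthogonal complement. Write $\Delta=\Delta_\mM$ and $\Delta_\epsilon=\Delta_{\mN_\epsilon}$. The modular flows are
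\begin{equation}
\sigma_s(\mO)=\Delta^{is}\mO\Delta^{-is},\qquad \sigma^\epsilon_s(\mO)=\rho_A^{is}\mO\rho_A^{-is}.
\end{equation}
We need two lemmas. The first is known (see \cite{DDFL}), and we include its short proof.

\begin{lemma}\label{l2}
$\mR_\mN(z)$ increases with $\mN$, and $\mR_{\mN_\epsilon}(z)\to\mR_\mM(z)$ strongly. For $\mO$ in any $\mU(A_{\epsilon_0})$, $\sigma_s^\epsilon(\mO)\to\sigma_s(\mO)$ strongly.
\end{lemma}

\begin{proof}
The set $\mN\Psi$ is a core for $\Delta_\mN^{1/2}$, and $\|\Delta_\mN^{1/2}\mO\Psi\|=\|\mO^\dagger\Psi\|$. Therefore
\begin{equation}
\langle\xi,\mR_\mN(z)\xi\rangle=\sup_{\mO\in\mN}\big[2\,\mathrm{Re}\langle\xi,\mO\Psi\rangle-\|\mO^\dagger\Psi\|^2-z\|\mO\Psi\|^2\big].
\end{equation}
This gives the monotonicity. By (A1), the union of the $\mU(A_\epsilon)$ is strong-$*$ dense in $\mM$. So the positive operators $\mR_\mM-\mR_{\mN_\epsilon}$ tend to zero weakly, and hence strongly.

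The operator $\Delta_\epsilon^{is}$ is a bounded function of $\mR_{\mN_\epsilon}(1)$, continuous except at $0$ and $1$. These are not eigenvalues of $\mR_\mM(1)$. Hence $\sigma^\epsilon_s(\mO)\Psi=\Delta_\epsilon^{is}\mO\Psi\to\sigma_s(\mO)\Psi$. Since $\Psi$ is cyclic for $\mM'$, strong convergence follows.
\end{proof}

\begin{lemma}\label{l3}
Let $\mF$ be a fixed type I factor. For each $\epsilon$, suppose that $\omega|_\mF=\mathbb E_\epsilon\,\omega_\alpha$ is an average of normal states. If $\mathbb E_\epsilon|\omega_\alpha(\mO)-\omega(\mO)|\to0$ for each $\mO\in\mF$, then $\mathbb E_\epsilon\|\omega_\alpha-\omega\|_\mF\to0$.
\end{lemma}

\begin{proof}
Choose a projection $Q\in\mF$ of finite rank with $\omega(1-Q)\le\eta$. Any state obeys $\|\omega_\alpha-\omega_\alpha(Q\cdot Q)\|\le2\sqrt{\omega_\alpha(1-Q)}$. By concavity, the average of this is at most $2\sqrt\eta$. The same bound holds for $\omega$. On the finite-dimensional algebra $Q\mF Q$ the hypothesis gives convergence in norm. So the limit superior is at most $4\sqrt\eta$, and $\eta$ is arbitrary.
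\end{proof}

\subsection{Indistinguishability on every interior region}

\begin{theorem}\label{t2}
Assume (A1) and (A2). For every faithful normal state, every regularization, every $\delta>0$ and every $B\Subset A$,
\begin{equation}\label{main}
\lim_{\epsilon\to0}\int dt\,p(t)\,d_B\big(\rho_{A,m}(t),\rho_A\big)=0 .
\end{equation}
\end{theorem}

The idea is that a correlation between $\hat t$ and a fixed observable, if it survived the limit, would produce a non-trivial central element of the crossed product of $\mM$. Let $q,k$ be position and momentum on $L^2(\mathbb R)$, with $[q,k]=i$. The crossed product $\widehat\mM$ is the algebra on $\mathcal H\otimes L^2(\mathbb R)$ generated by the operators $\sigma_{-k}(\mO)$, $\mO\in\mM$, and the bounded functions of $q$. We use Takesaki's theorem that $\widehat\mM$ has trivial centre when $\mM$ is a type III$_1$ factor \cite[Corollary 9.7]{Tak}.

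The relation between this centre and the spectra of density matrices goes back to \cite{CW,HS}, and was applied to entanglement in \cite{LSWW}. Approximations of the crossed product at finite cut-off are studied in \cite{Soni,cont}.

\begin{proof}
By (A2), choose a type I factor with $\mU(B)\subset\mF\subset\mU(A_{\epsilon_0})$. By Lemma \ref{l3} it is enough to show, for each $\mO\in\mF$ with $\omega(\mO)=0$, that
\begin{equation}
I_\epsilon:=\int dt\,\big|\omega\big(g(\hat t-t)\mO\big)\big|\to0 .
\end{equation}
Choose phases $\theta_\epsilon(t)$ that remove the absolute value, and set $F_\epsilon(v)=\int dt\,\theta_\epsilon(t)g(v-t)$. Then $|F_\epsilon|\le1$, and $F_\epsilon$ is Lipschitz with constant at most the total variation of $g$. Define
\begin{equation}
Y_\epsilon(v)=F_\epsilon(\hat t+v)\in\mN_\epsilon,\qquad\text{so that}\qquad I_\epsilon=\omega(Y_\epsilon(0)\mO).
\end{equation}
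The unit ball of $\mM$ is compact and metrizable in the weak topology. By the Arzel\`a--Ascoli theorem, every sequence $\epsilon\to0$ has a subsequence along which $Y_\epsilon(v)\to Y(v)\in\mM$ weakly for all $v$. The limit is Lipschitz in norm. By dominated convergence, the multiplication operators $Y_\epsilon(q)$ tend weakly to $Y(q)$ on $\mathcal H\otimes L^2(\mathbb R)$.

First, $Y(q)$ belongs to $\widehat\mM$. Since $Y_\epsilon(v)$ commutes with $\rho_A$, we have
\begin{equation}
\mR_{\mN_\epsilon}(1)\,Y_\epsilon(v)\Psi=\tfrac12Y_\epsilon(v)\Psi .
\end{equation}
By Lemma \ref{l2} this passes to the limit, so $\Delta Y(v)\Psi=Y(v)\Psi$. Thus $Y(v)$ is fixed by the modular flow, and $Y(v)\otimes1=\sigma_{-k}(Y(v))\in\widehat\mM$. Approximating $Y$ by step functions shows that $Y(q)\in\widehat\mM$.

Second, $Y(q)$ commutes with $\widehat\mM$. It clearly commutes with functions of $q$. Let $V\in\mU(A_{\epsilon_1})$ and $\epsilon<\epsilon_1$. We have
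\begin{equation}
Y_\epsilon(q)=e^{i\hat tk}F_\epsilon(q)e^{-i\hat tk},\qquad \sigma^\epsilon_{-k}(V)=e^{i\hat tk}Ve^{-i\hat tk}.
\end{equation}
These commute, because $F_\epsilon(q)$ and $V$ do. The first converges weakly. By Lemma \ref{l2} and dominated convergence, the second converges strongly, and so does its adjoint. Hence $[Y(q),\sigma_{-k}(V)]=0$. By (A1) this extends to all $V\in\mM$.

By Takesaki's theorem, $Y(q)$ is a number. By continuity $Y(0)$ is that number, and $I_\epsilon\to Y(0)\,\omega(\mO)=0$ along the subsequence. The original sequence was arbitrary, so $I_\epsilon\to0$.
\end{proof}

The proof works for any probability density $g$ of bounded variation. A flat $g$ gives the same result for the projected states $P_t\rho_A/\tr(P_t\rho_A)$.

\subsection{Position of the window and its entropy}

Let $C_E$ be the variance of $-\log\rho_A$ in the state $\rho_A$, known as the capacity of entanglement.

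\begin{corollary}
Suppose also that $S(\rho_A)$ and $C_E$ are finite for each $\epsilon$. Then there are values $t(\epsilon)$ such that $d_B(\rho_{A,m}(t(\epsilon)),\rho_A)\to0$ for all $B\Subset A$, and
\begin{equation}
|t(\epsilon)-t_0|\le2\sqrt{C_E}+\delta,\qquad S(\rho_{A,m})=S(\rho_A)+O\big(1+\sqrt{C_E}\big).
\end{equation}
The implied constant depends only on $\delta$.
\end{corollary}

\begin{proof}
By a diagonal argument, choose regions $B(\epsilon)$ that exhaust $A$ so slowly that the average $\bar d$ in (\ref{main}) still tends to zero. By Chebyshev's inequality, the interval $I=[t_0-2\sqrt{C_E}-\delta,\,t_0+2\sqrt{C_E}]$ has probability at least $3/4$. Remove the points where $d_{B(\epsilon)}>4\bar d$, and those where $p(t)<1/(4|I|)$. Each removal costs at most $1/4$, so some $t$ remains. For it, $1/(4|I|)\le p(t)\le\sup g$. By (\ref{pt}), $S(\rho_{A,m})=S^\infty+t+\log[(e^\delta-1)p(t)]$, which gives the entropy estimate.
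\end{proof}

When $t_0$ and $C_E$ are both of order $c$, as assumed for geometric states in \cite{Guo}, the relative shift of $t$ is $O(c^{-1/2})$. So $t(\epsilon)$ agrees with $t_0$ at the leading order considered there.

\section{Single eigenstates and Holevo information}

\subsection{Eigenstates as approximate states}

Fix any eigenbasis of $\rho_A$ and write $\omega_i(\mO)=\langle\lambda_i|\mO|\lambda_i\rangle$. The Holevo information of the eigenstates on $B$ is
\begin{equation}
\chi_B=\sum_i\lambda_i\,S_B(\omega_i\|\omega),
\end{equation}
where $S_B$ is the relative entropy on $\mU(B)$. When the entropies on $B$ are finite, this equals $S(\rho_B)-\sum_i\lambda_iS(\rho_{i,B})$, the quantity called $\chi(\rho_B)$ in \cite{Guo}.

Let $e_i=|\lambda_i\rangle\langle\lambda_i|\in\mN_\epsilon$. The vectors $e_i\Psi/\sqrt{\lambda_i}$ are orthonormal and fixed by $\Delta_\epsilon$. Their overlaps with $\mO\Psi$ are $\sqrt{\lambda_i}\,\omega_i(\mO)$. If $\Pi_\epsilon$ is the projection onto $\Delta_\epsilon=1$, Bessel's inequality gives
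\begin{equation}\label{bessel}
\sum_i\lambda_i|\omega_i(\mO)|^2\le\|\Pi_\epsilon\mO\Psi\|^2 .
\end{equation}

The state $\omega$ is called ergodic if the only vectors fixed by $\Delta$ are the multiples of $\Psi$. This property is generic: on a factor obeying (A1), the ergodic states form a dense $G_\delta$ subset of the normal states \cite[Theorem A]{MV}.

\begin{theorem}\label{t3}
Assume (A1) and (A2), and let $\omega$ be ergodic. For every regularization, every eigenbasis and every $B\Subset A$,
\begin{equation}
\lim_{\epsilon\to0}\sum_i\lambda_i\,d_B\big(|\lambda_i\rangle\langle\lambda_i|,\rho_A\big)=0 .
\end{equation}
\end{theorem}

\begin{proof}
We average over modular time, as in Shnirelman's argument for quantum ergodicity \cite{Shn}. Take $\mF$ as before, and $\mO\in\mF$ with $\omega(\mO)=0$. For every $\tau>0$, Lemma \ref{l2} gives
\begin{equation}
\|\Pi_\epsilon\mO\Psi\|\le\Big\|\frac1\tau\int_0^\tau ds\,\Delta_\epsilon^{is}\mO\Psi\Big\|\longrightarrow\Big\|\frac1\tau\int_0^\tau ds\,\Delta^{is}\mO\Psi\Big\| .
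\end{equation}
By the mean ergodic theorem, the right side tends to $|\omega(\mO)|=0$ as $\tau\to\infty$. Now use (\ref{bessel}) and Lemma \ref{l3}.
\end{proof}

\subsection{Holevo information for a ball in the vacuum}

Consider a CFT in any dimension $d\ge2$ with a unique vacuum $\Psi$. Assume that $Z(\beta)=\mathrm{Tr}\,e^{-\beta D}$ is finite for all $\beta>0$, where $D$ is the operator of scaling dimensions. Let $x_*>0$ be the lowest non-zero dimension. Let $A$ and $B$ be concentric balls of radii $R$ and $T<R-\epsilon$. Define
\begin{equation}\label{defs}
\beta_r=2\log\frac rT,\qquad \cosh\frac{\beta(s)}2=\cosh\frac{\beta_R}2\,\cosh\pi s,
\end{equation}
\begin{equation}
J=\int_{-\infty}^{\infty}ds\,\big[Z(\beta(s))-1\big],\qquad \eta=Z(\beta_{R-\epsilon})-Z(\beta_R).
\end{equation}
Since $\beta(s)\ge\beta_R+2\log\cosh\pi s$, the constant $J$ is finite:
\begin{equation}\label{Jb}
J\le[Z(\beta_R)-1]\,\frac{\Gamma(x_*)}{\sqrt\pi\,\Gamma(x_*+\frac12)} .
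\end{equation}

\begin{theorem}\label{t4}
Suppose $\eta<1$ and put $L=\log(1/\eta)$. For every regularization (\ref{reg}) and every eigenbasis,
\begin{equation}\label{hol}
\chi_B\le\log\Big(1+\frac{\pi J}{L}+\frac1{L^2}\Big).
\end{equation}
For fixed $T<R$ we have $L=\log(R/\epsilon)+O(1)$, so $\chi_B=O(1/\log(R/\epsilon))$.
\end{theorem}

We use three known facts. Let $\Delta_r$ be the vacuum modular operator of the ball of radius $r$, and let $P=\int T_{00}$ and $\tilde P=\int|x|^2T_{00}$.
\begin{itemize}
\item[(i)] $\log\Delta_r=-\pi(rP-\tilde P/r)$ \cite{BGL}. The operators $P$ and $\tilde P$ generate a positive energy representation of $\mathfrak{sl}(2,\mathbb R)$, in which $H_r=\frac12(rP+\tilde P/r)$ is unitarily equivalent to $D$.
\item[(ii)] In any such representation, for $r>T$, the closure $V_r$ of $\Delta_r^{1/4}\Delta_T^{-1/4}$ obeys $V_rV_r^\dagger=e^{-\beta_rH_r}$ \cite[Proposition 3.1]{BDL}.
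\item[(iii)] Let a state $\varphi$ on $\mU(B)$ be bounded by a multiple of $\omega$. Then the functional $\Delta_T^{1/4}\mO\Psi\mapsto\varphi(\mO)$ is bounded. The logarithm of its squared norm is the sandwiched R\'enyi divergence of order $2$, which is at least $S_B(\varphi\|\omega)$ \cite{BST,Jen}.
\end{itemize}
Vacuum correlations have been related to partition functions in \cite{Bounds,Jia}. A bound on the mutual information of $B$ and $\bar A$, as in \cite{Bounds}, also bounds $\chi_B$, but it does not decay with $\epsilon$. The decay comes from the comparison (\ref{comp}) of the exact and regularized modular flows.

\begin{proof}
\emph{Reduction to a spectral measure.} By Gram--Schmidt, choose $\mO_j\in\mU(B)$ such that the vectors $\Delta_T^{1/4}\mO_j\Psi$ form an orthonormal basis of $\mathcal H$. For $\mU(B)\subset\mN\subset\mM$, define a positive measure $\mu_\mN$ on the real line by
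\begin{equation}
\int F\,d\mu_\mN=\sum_j\big\langle\Delta_\mN^{1/4}\mO_j\Psi,\;F(\log\Delta_\mN)\,\Delta_\mN^{1/4}\mO_j\Psi\big\rangle .
\end{equation}
Write $\mu$ for the measure of $\mN_\epsilon$, and $\mu_r$ for that of the ball of radius $r$. Since $\omega_i\le\omega/\lambda_i$, fact (iii) applies. With the concavity of the logarithm and (\ref{bessel}), it gives
\begin{equation}\label{atom}
\chi_B\le\log\sum_{i,j}\lambda_i|\omega_i(\mO_j)|^2\le\log\mu(\{0\}).
\end{equation}

\emph{The measure in the continuum.} By (ii), the Fourier transform of $\mu_r$ is
\begin{equation}
\hat\mu_r(s)=\mathrm{Tr}(V_r^\dagger\Delta_r^{is}V_r)=\mathrm{Tr}(e^{-\beta_rH_r}\Delta_r^{is}).
\end{equation}
So $\mu_r$ has total mass $Z(\beta_r)$. The trace is evaluated in Appendix \ref{appB}, with the result
\begin{equation}\label{char}
\hat\mu_R(s)=Z(\beta(s)).
\end{equation}

\emph{Comparison.} Let $m(v)=1/(2\pi\cosh\frac v2)$. It has integral $1$ and Fourier transform $1/\cosh\pi s$. From $e^{\nu/2}m(v-\nu)=e^{v/2}e^\nu/[\pi(e^\nu+e^v)]$ we get
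\begin{equation}
(m*\mu_\mN)(v)=\frac{e^{v/2}}\pi\sum_j\big\langle\mO_j\Psi,\,[1-e^v\mR_\mN(e^v)]\,\mO_j\Psi\big\rangle .
\end{equation}
By Lemma \ref{l2}, this decreases as $\mN$ grows. So (\ref{reg}) implies the pointwise inequalities
\begin{equation}
m*\mu_R\le m*\mu\le m*\mu_{R-\epsilon}.
\end{equation}
In particular $\mu$ is finite, and $m*(\mu-\mu_R)$ is non-negative with integral at most $\eta$. Taking its Fourier transform,
\begin{equation}\label{comp}
|\hat\mu(s)-Z(\beta(s))|\le\eta\cosh\pi s .
\end{equation}

\emph{Averaging.} The weight $\tau^{-1}(1-|s|/\tau)$ on $[-\tau,\tau]$ has a non-negative Fourier transform, equal to $1$ at the origin. Therefore
\begin{equation}
\mu(\{0\})\le\int_{-\tau}^{\tau}\frac{ds}\tau\Big(1-\frac{|s|}\tau\Big)\hat\mu(s)
\le1+\frac J\tau+\eta\,\frac{2(\cosh\pi\tau-1)}{\pi^2\tau^2}.
\end{equation}
Choose $\pi\tau=L$. The last term is then at most $1/L^2$, and (\ref{atom}) gives (\ref{hol}). Finally, $\eta\sim2|Z'(\beta_R)|\,\epsilon/R$ as $\epsilon\to0$.
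\end{proof}

By Pinsker's inequality, $2\sum_i\lambda_id_B(\omega_i,\omega)^2\le\chi_B$. By convexity of the relative entropy, $\chi_B$ also bounds the average of $S_B(\rho_{A,m}(t)\|\rho_A)$. For balls, (\ref{hol}) thus gives a rate in Theorem \ref{t2} that does not depend on the width of the window.

\subsection{Large central charge}

\begin{corollary}
Consider a family of modular invariant 2D CFTs with $x_*$ bounded away from zero. Suppose that the number of operators of dimension at most $x$ is at most $C_0e^{2\pi x}$ for $x\le c/12+1$, with $C_0$ independent of $c$. For each $T<e^{-\pi}R$ there are $C$ and $\epsilon_0$, independent of $c$, such that $\chi(\rho_{A_3})\le C/\log(R/\epsilon)$ for $\epsilon<\epsilon_0$.
\end{corollary}

\begin{proof}
We follow \cite{HKS}. Let $\beta>2\pi$ and $\beta'=4\pi^2/\beta$. By modular invariance, the operators with $x>c/12+1$ contribute at most $e^{\beta'-\beta}Z(\beta)$ to $Z(\beta)$. The contribution of the others is bounded by hypothesis. So $Z(\beta)$ is bounded uniformly in $c$, and by convexity so is $Z'(\beta)$. Since $\beta_R>2\pi$, both $J$ and $\eta R/\epsilon$ are uniformly bounded for small $\epsilon$. Now apply (\ref{hol}).
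\end{proof}

For these intervals, this improves the estimate $\chi(\rho_{A_3})=O(c^0)$ of \cite{Guo}: the Holevo information vanishes in either order of the limits $c\to\infty$ and $\epsilon\to0$.

\section{Conclusions and Discussions}

We have shown that the microcanonical approximation of $\rho_A$ is a general property of the continuum limit. It holds for geometric and non-geometric states alike, so it cannot be used to tell them apart. For ergodic states one eigenstate is enough. For one interval, the approximation fails only when the probed region covers a finite fraction of the modular length $W$.

\subsection{The roles of the cut-off and the central charge}

The formulas of \cite{Guo} already indicate that large $c$ alone does not remove the difference between the two states. For $\mathcal A=(TT)-\frac3{10}\partial^2T$ at the centre of the interval and $t=b$, they give
\begin{equation}
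\tr(\rho_{A,m}\mathcal A)=\frac{c(5c+22)}{180R^4}\Big[\frac{I_3(2b)}{I_1(2b)}-1\Big]\simeq-\frac{c}{3R^4\log(2R/\epsilon)},
\end{equation}
while $\tr(\rho_A\mathcal A)=0$. The norm of $\mathcal A$ is also of order $c$. So the normalized operator sees a difference of order $1/\log(R/\epsilon)$ even at $c=\infty$. This is why we took the cut-off as the small parameter.

\subsection{The Araki--Lieb inequality}

Theorem \ref{t4} is consistent with the Ryu--Takayanagi transition. Let $A_1A_2=A\setminus A_3$. In a regularization where all the entropies are finite, $S(\rho_{i,A_3})=S(\rho_{i,A_1A_2})$ gives
\begin{equation}
I(A_3:\bar A)=\chi(\rho_{A_3})+\big[S(\rho_A)-\chi(\rho_{A_1A_2})\big].
\end{equation}
Both terms on the right are non-negative. For $T<T_0$ the left side is $O(c^0)$, and so are both terms, as found in \cite{Guo}. For $T>T_0$ the left side is of order $c$, but this does not force the first term to be large. In the continuum limit the first term vanishes.

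\subsection{Unsolved problems}

For general states, Theorem \ref{t2} concerns typical $t$. We have proved the approximation at exactly $t=t_0$ only for one interval in the vacuum. We have not shown that every geometric state is ergodic, which Theorem \ref{t3} would require. Finally, for $T>T_0$ our bound does not determine $\chi(\rho_{A_3})$ when $c\to\infty$ is taken at fixed $\epsilon$, because $J$ then grows exponentially with $c$.

\appendix
\section{Estimates at complex R\'enyi index}\label{appA}

\emph{The norm bound in (\ref{closed}).} It is enough to consider operators supported strictly inside $A_3$, since they determine the distance between normal states. The adjoint $\hat\mO_n^\dagger$ is the insertion of the CPT mirror image of $\mO$, which has the same norm. Glue $N$ copies of the segment and $N$ mirror copies alternately into a torus. In one channel this is a thermal trace with an insertion of norm at most $\|\mO\|^{2N}$. In the other channel we obtain
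\begin{equation}
\|\hat\mO_n\|^{2N}\le\mathrm{Tr}(\hat\mO_n^\dagger\hat\mO_n)^N\le\|\mO\|^{2N}\,\mathrm{Tr}\,e^{-2N\ell D/n}.
\end{equation}
Take the $2N$-th root and let $N\to\infty$. This is the usual multiple reflection argument.

\begin{proof}[Proof of Lemma \ref{l1}]
Take $\frac12\le\mathrm{Re}\,n\le\frac32$ and $y\ge1$. All constants are independent of $\mO$, $\ell$ and $W$. Bounding the trace by the trace norm of $e^{-nK_y}$ gives
\begin{equation}\label{triv}
|G_\mO(n,y)|\le C\exp\Big[\kappa(\ell+2y)\,\frac{(\mathrm{Im}\,n)^2}{|n|^2\,\mathrm{Re}\,n}\Big].
\end{equation}
For real $n$, truncate both boundary states in (\ref{closed}) to $D<\Lambda$. This gives
\begin{equation}\label{trunc}
\Big|G_\mO(n,y)-\sum_{j=0}^{N-1}a_j(n)e^{-x_jy/n}\Big|\le C_\Lambda e^{-2\Lambda y/3}.
\end{equation}
Here $0=x_0<x_1<\dots<x_{N-1}$ are the distinct sums of two dimensions below $\Lambda$, and the $a_j(n)$ do not depend on $y$. Also, $y_0\ge\alpha W$ for some $\alpha>0$ and all large $W$.

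We use the two-constants theorem. Let an analytic function be bounded by $M$ in a domain, and by $M_0\le M$ on a part of its boundary. At a point where that part has harmonic measure at least $\theta$, the function is bounded by $M_0^\theta M^{1-\theta}$.

(a) By (\ref{triv}), $G_\mO(n,y_1)-G_\mO(n,y_0)$ is bounded on the disc $|n-1|\le2L/\sqrt b$. On the real diameter it is exponentially small in $W$, by (\ref{trunc}) with only the vacuum kept. Apply the two-constants theorem to each half disc.

(b) Let $\mathsf S$ be the shift $y\to y+1$, and define
\begin{equation}\label{rec}
\mathcal E(n,y)=\prod_{j=0}^{N-1}\big(\mathsf S-e^{-x_j/n}\big)\,G_\mO(n,y),\qquad y_0\le y\le y_1 .
\end{equation}
This is analytic in $n$. The product annihilates the sum in (\ref{trunc}), so $|\mathcal E|\le C_\Lambda e^{-2\Lambda\alpha W/3}$ for real $n$. By (\ref{triv}), $|\mathcal E|\le C_\Lambda e^{2\kappa W}$ on the rectangle $|\mathrm{Im}\,n|\le s_1+1$. Apply the two-constants theorem to its upper and lower halves. For some $\theta>0$ depending only on $s_1$,
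\begin{equation}
|\mathcal E(1+is,y)|\le C_\Lambda e^{(2\kappa-2\theta\Lambda\alpha/3)W},\qquad |s|\le s_1 .
\end{equation}
Fix $\Lambda$ so large that this is at most $Ce^{-W}$.

Now read (\ref{rec}) as a linear recurrence for $G_\mO(1+is,y)$ along the points $y\ge y_0$ with $y_1-y$ an integer. One characteristic root is $1$. The others have modulus at most $e^{-x_1/(1+s_1^2)}<1$. Solve the recurrence one factor at a time. The factor $\mathsf S-1$ adds at most $CWe^{-W}$ to its initial value. Each other factor gives a solution bounded by its initial value plus a constant times the supremum of its source. Hence
\begin{equation}
|G_\mO(1+is,y_1)|\le C\sup_{y_0\le y\le y_0+N}|G_\mO(1+is,y)|+CWe^{-W}.
\end{equation}
Since $\kappa(\ell+2y_0)=f'b$, inserting (\ref{triv}) proves (b).
\end{proof}

\section{The trace formula}\label{appB}

Decompose $\mathcal H$ into the vacuum and lowest weight representations of $\mathfrak{sl}(2,\mathbb R)$. In the representation of weight $h>0$, the operator $H_R$ has eigenvectors $|j\rangle$ with eigenvalues $h+j$, $j\ge0$. Put $\gamma=\cosh\pi s$. The diagonal matrix elements of a boost are Jacobi polynomials \cite{Barg},
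\begin{equation}
\langle j|\Delta_R^{is}|j\rangle=\gamma^{-2h}P_j^{(0,2h-1)}(2\gamma^{-2}-1).
\end{equation}
Their generating function is
\begin{equation}
\sum_jP_j^{(0,2h-1)}(x)z^j=\frac{2^{2h-1}}{Q\,(1+z+Q)^{2h-1}},\qquad Q=\sqrt{1-2xz+z^2}.
\end{equation}
Take $z=e^{-\beta_R}$ and $x=2\gamma^{-2}-1$. By (\ref{defs}),
\begin{equation}
Q=\frac{2\sqrt z}\gamma\sinh\frac{\beta(s)}2,\qquad 1+z+Q=\frac{2\sqrt z}\gamma\,e^{\beta(s)/2}.
\end{equation}
Therefore
\begin{equation}
\sum_jz^{h+j}\langle j|\Delta_R^{is}|j\rangle=\frac{e^{-h\beta(s)}}{1-e^{-\beta(s)}} .
\end{equation}
Summing over the representations gives (\ref{char}).

\end{document}
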